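# Minimum-radius homology bases with less than one elimination per vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Freedman measure a homology class by the radius of the smallest geodesic ball that carries it. They compute an optimal homology basis in O(β⁴n³log²n) time. The best known worst-case bound is O(n^{ω+1}), currently n^{3.25+o(1)}, and comes from one matrix reduction per vertex. We give a randomized exact algorithm that runs in Õ(n^{4−2/ω}) time, currently O(n^{3.112}), in every dimension and for every Betti number. For arbitrary edge lengths, and more generally for arbitrary filtrations, we obtain O(n^{3.147}). For the original metric we also obtain a (2+ε)-approximation in Õ(n^{7/3}/ε) time and a (4+ε)-approximation in n^{9/4+o(1)}/ε time.

## 1. Problem and results

Let K be a simplicial complex with n simplices and v vertices. We assume that K is connected, since components can be treated separately. Let d ≥ 1, H = H_d(K; F₂), and β = dim H ≥ 1.

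For a vertex p and a simplex σ, let f_p(σ) be the largest distance from p to a vertex of σ. Distances are taken in the 1-skeleton with unit edge lengths. Following Chen and Freedman [CF], define

$$B_p^r=\{\sigma: f_p(\sigma)\le r\},\qquad S(h)=\min\{r:\text{some }B_p^r\text{ contains a cycle of }h\}.$$

An *optimal basis* is a basis h₁,…,h_β of H that minimizes ΣS(h_i). The task is to output such a basis, together with a smallest ball for each class and a representative cycle in that ball.

In the *general problem*, each f_p is an arbitrary given function whose sublevel sets are subcomplexes. This covers arbitrary edge lengths. It also covers the Euclidean balls centred at vertices that are studied in [DNR1].

Throughout, ω ∈ (2,3] is a feasible exponent for matrix multiplication over F₂, and Õ hides powers of log n. Every ω > 9/4 is feasible. OpenAI [O] proved this over ℂ, and Amanov, van den Berg and Zuiddam [ABZ] give a proof over every field. "With high probability" (whp) means with probability at least 1−n^{−c}, for any prescribed constant c.

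### Previous bounds

The main theorem of [CF] is a randomized O(β⁴n³log²n) algorithm.

The best worst-case bound that I know is O(vn^ω) ⊆ O(n^{ω+1}). It is obtained by computing persistence with representatives from every vertex in matrix multiplication time [MMS, MS], and then merging the resulting bases. Dey, Li and Wang record the bound O(n^{ω+1}) in a comment in the arXiv source of [DLW]. Dhar, Natarajan and Rathod [DNR1] also use one reduction per vertex for Euclidean balls. The faster algorithms in [DLW, DNR2] concern only 1-dimensional homology.

### New results

All algorithms below are Monte Carlo and correct whp.

**Theorem 1.** An optimal basis can be computed in time

$$\tilde O\big(n^\omega+(v+\beta)\,n^2\min\{\beta,\;n^{1-2/\omega}\}\big)\ \subseteq\ \tilde O\big(\min\{\beta n^3,\;n^{4-2/\omega}\}\big).$$

In particular, n^{28/9+o(1)} time suffices.

The difference between the old and new exponents is (ω+1)−(4−2/ω) = (ω−1)(ω−2)/ω, which is positive for every ω > 2. With schoolbook matrix multiplication, the exponent drops from 4 to 10/3.

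**Theorem 2.** Let γ = (10−√2)/4 < 2.1465. The general problem can be solved in time Õ(n^ω) + (v+β)n^{γ+o(1)}, and hence in time O(n^{3.147}).

**Theorem 3.** Assume unit lengths. Fix λ ∈ {1,2,4,8,…} and let 0 < ε ≤ 1. In time

$$\tilde O\big(\varepsilon^{-1}(n^{2+1/(2\lambda-1)}+n^\omega)\big)$$

one can compute a basis whose i-th smallest size is at most λ(1+ε) times the i-th smallest size in an optimal basis, for every i.

### Method

We do not compute persistence from any vertex. We only *test* whether a vertex can improve the current basis. If the vertices are taken in random order, Õ(v+β) tests suffice (§3).

Each test concerns all radii at once. With unit lengths, the boundaries of the balls around one vertex are disjoint, so few of them are large. We treat each radius with a large boundary by sparse linear algebra. We treat the other radii together, after compressing the annuli between them to a few random relative cycles (§4).

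Several ingredients are familiar. Wiedemann's algorithm is already used in [CF]. Testing cycles against dual vectors goes back to de Pina [dP]; see also [DLW, DNR2]. The count in §3 is a backwards analysis [S]. The sweep in §4 is a form of banded elimination. The sampling of centres in §6 is in the spirit of [TZ].

## 2. Linear algebra

Write ∂ for the boundary matrix ∂_d. A d-simplex has 2^{d+1}−1 faces, so each column of ∂ has d+1 = O(log n) nonzero entries.

We compute in E = F_{2^e}, where e is a sufficiently large multiple of log n. Field operations take Õ(1) time. A fixed F₂-basis of E splits each vector over E into e binary *components*. A vector lies in the kernel of a binary matrix exactly when all its components do. The components of a uniform kernel vector over E are uniform kernel vectors over F₂.

We make polynomially many calls to randomized subroutines. By a union bound, we may assume that they all succeed.

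Call a matrix *N-fast* if it has Õ(N) rows and columns, and both it and its transpose can be applied to a vector in Õ(N) time. Toeplitz and Vandermonde matrices of size N are N-fast. We use the following known results.

**(A) Dense elimination [JPS].** For a matrix with O(m) rows and columns, a kernel basis and the *pivot columns* can be computed in O(m^ω) operations. A pivot column is one that is not in the span of the earlier columns.

**(B) Annotations [BCCDW].** In O(n^ω) time one can compute cycles z₁,…,z_β that represent a basis of H, and linear functionals α₁,…,α_β on d-chains, such that [z] = Σα_i(z)[z_i] for every cycle z.

**(C) Rank and preconditioning [W, KS].** The rank ρ of an N-fast matrix A can be computed whp in Õ(N²) time. Suppose A is square, and let U and L be random unit upper and unit lower triangular Toeplitz matrices. Then whp the leading principal minors of UAL of orders 1,…,ρ are nonzero.

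**(D) Block projections [EGGSV, §§2–4 and Appendix].** Let G have order ms and nonzero leading principal minors. Let u be the ms×s matrix formed by stacking m copies of I_s. Put M = ΔGΔ, where Δ = diag(δ₁I_s,…,δ_mI_s) has random δ_i ∈ E. Let 𝒦_R have block columns M^i u and let 𝒦_L have block rows uᵀM^i, for 0 ≤ i < m. Then whp the block Hankel matrix ℋ = (uᵀM^{i+j−1}u)_{i,j=1}^m is invertible, and

$$G^{-1}=\Delta\,\mathcal K_R\,\mathcal H^{-1}\,\mathcal K_L\,\Delta .$$

From the blocks of ℋ one can compute, in Õ(ms^ω) operations, an expression for ℋ^{−1} as a difference of two products, each of a block Hankel matrix and a block Toeplitz matrix. Hence ℋ^{−1} can be applied to s vectors in Õ(ms^ω) operations, by four products of s×s polynomial matrices of degree O(m).

**(E) Inversion [CK, §2].** For 0 < κ < 1, an invertible n-fast matrix can be inverted explicitly in expected time

$$n^{o(1)}\big(n^{3-\kappa}+n^{1+\kappa(\omega-1)}+n^{\omega(1,\kappa,1)}\big).$$

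Here ω(1,κ,1) is the exponent for multiplying an n×n^κ matrix by an n^κ×n matrix. For κ ≥ 1/2 it is at most 1+κ+1/(4κ). This bound is due to Uznański [U], and [ABZ] prove it over every field. Taking κ = (2+√2)/4 gives inversion in time n^{γ+o(1)}.

Facts (C) and (D) combine to give the following sampling routine.

**Lemma 4.** Let A be a submatrix of ∂ with N columns. Whp one can draw k independent uniform vectors from ker A, over E or over F₂, in Õ(N² + Nk^{ω−1}) time.

*Proof.* It suffices to work over E. Delete the zero rows, and pad with zeros to a square matrix of order Õ(N). Coordinates of added columns are discarded at the end.

Compute the rank ρ ≤ N. The case ρ = 0 is trivial. Otherwise apply (C), and write the first ρ rows of UAL as [G G′], with G square. These rows span the row space of UAL. So for uniform y, the vector

$$L\binom{-G^{-1}G'y}{y}$$

is uniform in ker A. It remains to apply G^{−1} to k vectors.

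Put s = min(k,ρ). Pad G by an identity block to order ms ≤ 2ρ. The padded matrix is N-fast and satisfies the hypothesis of (D).

Forming the blocks of ℋ takes O(ms) products of M with a vector. So does applying 𝒦_L to s vectors, and so does applying 𝒦_R to s vectors by Horner's rule. A batch of s vectors therefore costs Õ(ρN + ρs^{ω−1}).

If k ≤ ρ, one batch suffices. If k > ρ, we use at most 2k/ρ batches, at total cost Õ(kN + kρ^{ω−1}) ⊆ Õ(Nk^{ω−1}). ∎

## 3. Reduction to nested tests

This section applies to the general problem.

Fix a vertex p. Group the d-simplices into nonempty layers L₁,…,L_ℓ by increasing value of f_p. Let Z_j be the space of cycles over E supported on L₁∪…∪L_j.

> **Nested test at p.** Given linear functionals φ₁,…,φ_ℓ on d-chains, decide for every j whether φ_j vanishes on Z_j.

A *single* index j can be decided whp in Õ(n²) time. Draw a uniform z ∈ Z_j by Lemma 4 and evaluate φ_j(z). If φ_j does not vanish on Z_j, the value is nonzero with probability 1−1/|E|. In that case φ_j is also nonzero on some component of z, which gives a binary cycle as a witness.

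**Proposition 5.** If a nested test takes time T ≥ n², then an optimal basis can be computed in time Õ(n^ω + (v+β)T). In each test that is used, the sequence φ₁,…,φ_ℓ changes at most β times.

*Proof.* Let r range over the finite set of all values of the functions f_p. Let r⁻ denote the preceding value. Spaces indexed by the predecessor of the smallest value are zero.

Let V_{p,r} ⊆ H be the space of classes with a representative in B_p^r. For a set Q of vertices, put

$$W_r^Q=\sum_{p\in Q}V_{p,r}.$$

**State.** We maintain cycles z_i and functionals α_i with the property in (B). We also maintain labels r_i, which are initially ∞. Whenever r_i is finite, we store a vertex p_i such that z_i lies in B_{p_i}^{r_i}. Put

$$W_r=\operatorname{span}\{[z_i]: r_i\le r\}.$$

Say that p *violates* r if V_{p,r} ⊄ W_r.

**Algorithm.** Process the vertices in uniformly random order. While the current vertex p violates some radius, perform the following *exchange*.

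1. Find the smallest violated r, and a binary cycle z in B_p^r with [z] ∉ W_r.
2. Among the indices i with α_i(z) = 1, choose one with the largest label. Since [z] ∉ W_r, we have r_i > r.
3. Replace (z_i,p_i,r_i) by (z,p,r). For each j ≠ i, replace α_j by α_j − α_j(z)α_i.

Steps 2 and 3 take O(n²) time and preserve the property in (B).

An exchange leaves W_s unchanged for s < r. It enlarges W_s by [z] when s is at least r and less than the old label r_i. For the remaining s it leaves W_s unchanged, because every basis class in the expansion of [z] has label at most the old r_i. Thus no W_s ever shrinks, and dim W_r increases by one.

It follows that W_r = W_r^Q for all r once the vertices of Q have been processed.

**Implementing step 1.** Choose independent uniform ξ_i ∈ E and put

$$\psi_r=\sum_{i:\,r_i>r}\xi_i\alpha_i .$$

If [z] ∈ W_r, then ψ_r(z) = 0. For a fixed cycle z with [z] ∉ W_r, the value ψ_r(z) is uniform in E. So whp p violates r exactly when ψ_r does not vanish on the cycles of B_p^r.

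The space V_{p,r} changes only at the values of the layers, and W_r increases with r. Hence the smallest violated radius, if one exists, is the value of a layer.

Take φ_j = ψ_r, where r is the value of L_j. These functionals can be computed by suffix sums in Õ(n²) time, and they change at most β times. One nested test finds the smallest violated radius or shows that there is none. A single-index test then supplies z.

**Optimality.** At the end, V_{p,r} ⊆ W_r for all p and r. In particular, all labels are finite, and every class of size at most r lies in W_r.

If S([z_i]) < r_i, then [z_i] lies in the span of the basis classes with smaller labels, which is impossible. So S([z_i]) = r_i.

Any basis has at most dim W_r = #{i : r_i ≤ r} classes of size at most r. Hence the sorted sizes of our basis are, term by term, at most those of any other basis.

**Number of exchanges.** Let Q be the set of the first t vertices, and let p be the last of them. Just before the first exchange of p at radius r, no smaller radius is violated. At that moment

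$$W_r\supseteq W_r^{Q\setminus p}+W^Q_{r^-}.$$

While p is being processed, W_r stays inside W_r^Q. So the number of exchanges of p at radius r is at most

$$e(Q,p,r)=\dim W_r^Q-\dim\big(W_r^{Q\setminus p}+W_{r^-}^Q\big).$$

Now fix Q and r. Choose a basis of W_r^Q/W_{r⁻}^Q from the images of the spaces V_{q,r}, q ∈ Q, and assign each basis vector to one vertex that supplies it. For every p ∈ Q, the number e(Q,p,r) is at most the number of vectors assigned to p. Therefore

$$\sum_{p\in Q}\sum_r e(Q,p,r)\le\sum_r\big(\dim W_r^Q-\dim W_{r^-}^Q\big)=\beta .$$

Given Q, its last vertex is uniform in Q. The t-th vertex thus causes at most β/t exchanges in expectation, and the expected total is at most β(1+ln v).

Restart with a new order if the total exceeds twice this bound. By Markov's inequality, O(log n) attempts suffice whp. Each attempt uses O(v + β log n) nested tests. ∎

## 4. Unit lengths: proof of Theorem 1

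Fix p. The *interface* I_j is the set of (d−1)-simplices that are faces both of a simplex in L₁∪…∪L_j and of a simplex in a later layer.

**Lemma 6.** With unit lengths, Σ_j (|I_j|+1) ≤ n.

*Proof.* Let r be the value of L_j, and let τ ∈ I_j. Then f_p(τ) ≤ r. Also, τ is a nonempty face of a simplex σ with f_p(σ) ≥ r+1. The vertices of σ are pairwise adjacent, so f_p(τ) ≥ f_p(σ)−1 ≥ r.

Thus f_p(τ) = r, and the interfaces are pairwise disjoint sets of (d−1)-simplices. The number of layers is at most the number of d-simplices. ∎

The next lemma is the main step.

**Lemma 7.** Let 1 ≤ w ≤ n be an integer. Suppose we are given q ≤ 2n/w indices j, each with |I_j| < w. Then whp all of them can be decided in total time Õ(n² + nw^{ω−1}).

*Proof.* Let the indices be j₁ < … < j_q, and put j₀ = 0. Define the *annulus* A_a as the union of the layers L_j with j_{a−1} < j ≤ j_a. Within this proof, write I_a, Z_a and φ_a for I_{j_a}, Z_{j_a} and φ_{j_a}. Put I₀ = ∅ and J_a = I_{a−1}∪I_a. Then |J_a| ≤ 2w−2.

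**Step 1: compress the annuli.** Define the space of relative cycles

$$C_a=\{y\in E^{A_a}:\operatorname{supp}\partial y\subseteq J_a\}.$$

It is the kernel of a submatrix of ∂ with |A_a| columns. Draw 2w uniform vectors from C_a, and let Y_a be their span. The annuli are disjoint, so by Lemma 4 the total cost is

$$\sum_a\tilde O\big(|A_a|^2+|A_a|w^{\omega-1}\big)\subseteq\tilde O(n^2+nw^{\omega-1}).$$

Put Z′_b = (Y₁⊕…⊕Y_b) ∩ ker ∂. This is a subspace of Z_b. We claim that whp

$$\varphi_b(Z'_b)=\varphi_b(Z_b)\quad\text{for all }b.\tag{1}$$

Fix a and b. The image of C_a under y ↦ (∂y, φ_b(y)) has dimension less than 2w. The images of the samples are independent and uniform in this space, so they span it with probability at least 1−2w/|E|. By a union bound, whp this holds for all pairs (a,b).

Let z ∈ Z_b, and write z = y₁+…+y_b with y_a supported on A_a. Consider a row of ∂ outside J_a that has a nonzero entry in A_a. By the definition of the interfaces, all its nonzero entries lie in A_a. In this row, ∂y_a agrees with ∂z = 0. Hence y_a ∈ C_a.

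Choose y′_a ∈ Y_a with ∂y′_a = ∂y_a and φ_b(y′_a) = φ_b(y_a). Then Σy′_a lies in Z′_b and has the same φ_b-value as z. This proves (1).

For each sample y, we record ∂y restricted to J_a, and the q values φ₁(y),…,φ_q(y). This costs Õ(qwn) ⊆ Õ(n²) in total. From here on, every chain is stored only through its boundary and these q values.

**Step 2: sweep outwards.** Define

$$X_a=\{y\in Y_1\oplus\dots\oplus Y_a:\operatorname{supp}\partial y\subseteq I_a\}.$$

We construct lists T_a of at most w chains such that X_a = Z′_a + span T_a. We start with X₀ = Z′₀ = 0 and with T₀ empty.

Let G_a be the matrix whose columns are the chains of T_{a−1} and the 2w samples from C_a. It has at most 3w columns, and ∂G_a is supported on the rows J_a. Compute the spaces

$$N_a=\{c:\partial G_ac=0\}\ \subseteq\ N_a^+=\{c:\operatorname{supp}\partial G_ac\subseteq I_a\}.$$

We claim that

$$Z'_a=Z'_{a-1}+G_aN_a,\qquad X_a=Z'_{a-1}+G_aN_a^+ .\tag{2}$$

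Both inclusions ⊇ are immediate. For the converse, take y ∈ X_a and write y = y′+y″, with y′ ∈ Y₁⊕…⊕Y_{a−1} and y″ ∈ Y_a.

Suppose that (∂y′)_τ ≠ 0 for some τ ∉ I_{a−1}. Then τ is a face of a simplex in A₁∪…∪A_{a−1}, and so it is a face of no later d-simplex. This gives (∂y″)_τ = 0 and τ ∉ I_a. Hence (∂y)_τ ≠ 0, which contradicts y ∈ X_a.

So y′ ∈ X_{a−1}. By induction, y = z + G_a c for some z ∈ Z′_{a−1} and some c. Since ∂G_a c = ∂y, we have c ∈ N_a⁺, and c ∈ N_a if y is a cycle. This proves (2).

Take a basis of a complement of N_a in N_a⁺, and let T_a be its image under G_a. The map ∂G_a embeds N_a⁺/N_a into E^{I_a}, so T_a has at most |I_a| members. By (2), X_a = Z′_a + span T_a, which completes the induction.

**Step 3: read off the answers.** By (1) and (2), φ_b vanishes on Z_b exactly when the row vector φ_bG_a vanishes on N_a for every a ≤ b.

At stage a, computing N_a, N_a⁺ and ∂T_a takes O(w^ω) operations by (A). Applying the q row vectors φ_bG_a to the computed bases takes O(qw²) operations. The whole sweep therefore takes O(qw^ω + q²w²) ⊆ O(nw^{ω−1} + n²) operations. ∎

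**Proof of Theorem 1.** For w = 1,2,4,…, form the group of indices j with w/2 < |I_j|+1 ≤ w. There are O(log n) groups. By Lemma 6, group w has at most 2n/w indices.

* If w ≤ n^{2/ω}, use Lemma 7. This costs Õ(n² + nw^{ω−1}) ⊆ Õ(n^{3−2/ω}).
* If w > n^{2/ω}, decide each index separately. This costs Õ((n/w)n²) ⊆ Õ(n^{3−2/ω}).

So a nested test takes Õ(n^{3−2/ω}) time.

The tests used in Proposition 5 can also be done in Õ(βn²) time. Their indices split into at most β+1 intervals on which φ_j is constant. On each interval the answer is monotone in j, because the spaces Z_j increase. Binary search therefore needs O(log n) single-index tests per interval.

Apply Proposition 5 with the faster of the two methods. ∎

## 5. Arbitrary filtrations: proof of Theorem 2

For arbitrary filtrations, Lemma 6 can fail. Instead we compute a cycle basis adapted to the filtration. The difficulty is to respect the order of the columns, which the preconditioning in (C) destroys.

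We use a standard kind of preconditioner. A *b×a condenser* is a product DV, where D is a random b×b diagonal matrix and V = (θ_i^{j−1}) is a b×a Vandermonde matrix with distinct nodes θ_i ∈ E. It is b-fast.

If X is an a×b matrix of rank a, then whp XDV is invertible. Indeed, all maximal minors of V are nonzero. By Cauchy–Binet, det(XDV) is a nonzero polynomial of degree a in the entries of D, and the Schwartz–Zippel lemma applies.

**Lemma 8.** Order the columns of ∂ arbitrarily. In time n^{γ+o(1)}, whp one can find the pivot columns and express every column in terms of them.

*Proof.* Split the columns into t = O(n/m) consecutive blocks of size at most m = ⌈n^{2/ω}⌉. Let U_j be the span of the columns in the first j blocks, with U₀ = 0. Compute all the ranks ρ_j = dim U_j by (C), in Õ(tn²) time. Put ρ = ρ_t.

The columns of block j span U_j/U_{j−1}. Let R_j be a condenser with one row for each column of that block, and with ρ_j−ρ_{j−1} columns. Put R = diag(R₁,…,R_t). Whp, for every j, the columns in block j of ∂R form a basis of U_j/U_{j−1}. So the first ρ_j columns of ∂R form a basis of U_j.

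Let P be a transposed condenser with ρ rows. Whp P∂R is invertible, and so P is injective on the column space of ∂. The matrix P∂R is n-fast. Invert it by (E) and compute

$$X=(P\partial R)^{-1}P\partial .$$

The multiplication by P∂ costs Õ(n) per row, and hence Õ(n²) in total.

The columns of X are the coordinates of the columns of ∂ in the basis ∂R. Therefore X is block upper triangular, and its j-th diagonal block X_{jj} represents the columns of block j modulo U_{j−1}. A column of block j is thus a pivot column of ∂ exactly when it is a pivot column of X_{jj}. By (A), all pivot columns are found in O(tm^ω) operations.

Let ∂_* be the submatrix of pivot columns. Then P∂_* is invertible and n-fast. A second application of (E) gives (P∂_*)^{−1}P∂, which contains the required expressions.

Apart from the two inversions, the cost is Õ(tn² + tm^ω) = Õ(n^{3−2/ω}). For ω close to 9/4 this exponent is close to 19/9, which is less than γ. ∎

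**Proof of Theorem 2.** To perform a nested test at p, order the columns by f_p and apply Lemma 8. Each non-pivot column σ is a combination of earlier pivot columns. This relation is a cycle z_σ whose last simplex is σ.

The cycles z_σ with σ ∈ L₁∪…∪L_j are independent, and their number equals dim Z_j. So they form a basis of Z_j.

Choose independent uniform η_σ ∈ E. Let y_j be the sum of η_σ z_σ over the non-pivot columns σ in L₁∪…∪L_j. Each y_j is uniform in Z_j. Hence whp, for every j, we have φ_j(y_j) = 0 exactly when φ_j vanishes on Z_j.

Prefix sums give all the vectors y_j and all the values φ_j(y_j) in Õ(n²) time. Now apply Proposition 5 with T = n^{γ+o(1)}. ∎

## 6. Approximation: proof of Theorem 3

For a subcomplex B, let |B| be its number of simplices. Let V_B ⊆ H be the space of classes with a representative in B.

**Lemma 9.** Let 𝓕 be a family of Õ(n) subcomplexes. Suppose we are given a list of binary cycles with independent classes. Whp one can extend the list, keeping the classes independent, so that their span contains V_B for every B ∈ 𝓕. Each new cycle lies in a member of 𝓕. The time is Õ(n^ω + Σ_{B∈𝓕}|B|²).

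*Proof.* Let k₀ be a sufficiently large multiple of log n. Initially every member of 𝓕 is active. For k = k₀, 2k₀, 4k₀, …, perform the following round, until no member is active.

1. Draw k uniform binary cycles from each active B. Scan them in a fixed order, and append each cycle whose class is outside the current span.
2. Draw k₀ fresh cycles from each active B. Deactivate B if all their classes lie in the span.

If V_B is not contained in the span, a uniform cycle of B has its class outside the span with probability at least 1/2. So whp every deactivation is correct.

Call a sample from B in step 1 *good* if it is appended, or if the span already contains V_B when the sample is scanned. Conditional on all earlier samples, each sample is good with probability at least 1/2. By the Azuma–Hoeffding inequality, B has at least k/4 good samples, except with probability at most exp(−k/8).

If B remains active, the span did not contain V_B at any time during the round. So all its good samples were appended. The list never has more than β cycles, so at most 4β/k members remain active.

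Hence a round with parameter k > k₀ has at most 8β/k active members. In particular k ≤ 8β in such a round, and there are O(log n) rounds.

Every round draws Õ(n) cycles. By Lemma 4, the sampling costs Õ(Σ|B|²) in the first round. In each later round it costs

$$\tilde O\Big(\sum|B|^2+\frac{\beta}{k}\,nk^{\omega-1}\Big)\subseteq\tilde O\Big(\sum|B|^2+n^\omega\Big).$$

The scan in step 1 amounts to finding the pivot columns of [∂_{d+1} | list | samples]. For step 2, multiply the fresh samples by a basis of the left kernel of [∂_{d+1} | list]. Both computations take Õ(n^ω) time. ∎

**Lemma 10.** Let λ = 2^h and r ≥ 1. In Õ(n²) time, whp one can find a family 𝓕 of Õ(n) balls of radius at most λr such that every B_p^r is contained in a member of 𝓕, and

$$\sum_{B\in\mathcal F}|B|^2=\tilde O\big(n^{2+1/(2\lambda-1)}\big).$$

*Proof.* Put θ = 2λ/(2λ−1) and s_i = n^{θ(1−2^{−i−1})} for −1 ≤ i ≤ h. Then s_{−1} = 1, s_h = n, and s_i²/s_{i−1} = n^θ.

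Let Q₀ be the set of all vertices. For 1 ≤ i ≤ h, draw Θ(n log n / s_{i−1}) uniform simplices, and put one vertex of each into Q_i. There are at most n² distinct balls. So whp Q_i meets every ball that has more than s_{i−1} simplices.

Let 𝓕 consist of the balls B_q^{2^i r}, for 0 ≤ i ≤ h and q ∈ Q_i, that have at most s_i simplices. Breadth-first searches find them in Õ(n²) time. Level i contributes Õ(ns_i²/s_{i−1}) = Õ(n^{1+θ}) to the sum, and 1+θ = 2+1/(2λ−1).

Given p, put q₀ = p. Suppose that q_i ∈ Q_i satisfies dist(p,q_i) ≤ (2^i−1)r. Then the ball of radius 2^i r around q_i contains B_p^r. If this ball has at most s_i simplices, it belongs to 𝓕 and we are done. Otherwise i < h, and the ball contains some q_{i+1} ∈ Q_{i+1}. This vertex satisfies dist(p,q_{i+1}) ≤ (2^{i+1}−1)r, so we can continue. The process stops by level h. ∎

**Proof of Theorem 3.** Start with an empty list. Run through the distinct radii r = ⌊(1+ε)^j⌋, j ≥ 0, up to the first one that is at least n. For each radius, apply Lemma 10 and then Lemma 9. There are O(min{n, ε^{−1}log n}) stages, which gives the stated time.

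Let s be the i-th smallest size in an optimal basis. It is a positive integer, so some stage has s ≤ r ≤ (1+ε)s. After that stage, the span of the list contains every class of size at most s. The list therefore has at least i cycles. Each of them lies in a ball of radius at most λr ≤ λ(1+ε)s. Taking i = β also shows that the final list represents a basis. ∎

## 7. Limitations

The algorithms are randomized, whereas the O(vn^ω) method is deterministic. That method can also be faster when v is much smaller than β. I do not know whether an exact optimal basis can be computed in Õ(n³) time for every β. By Proposition 5, a nested test running in Õ(n²) time would suffice.
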